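\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Knapsack Secretary is not $1/e$-Competitive: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Garbea, Patel, and Pountourakis (2026) that the optimal competitive ratio for the knapsack secretary problem is at most $0.36437<1/e-0.0035$. Like theirs, our bound holds for randomized algorithms that see exact values, and in the special case of $1$-$B$ knapsack. The earlier proofs of a bound below $1/e$ first reduce to ordinal algorithms and then analyze a dynamic program or a linear program. We need neither step. We exhibit one explicit random input on which the values seen so far say nothing about when the next record will arrive, and we bound the performance of every algorithm on it by a direct calculation. The proof takes no limits and applies to every $B\ge10^6$.
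\end{abstract}

\section{Introduction}

In the secretary problem, items arrive in random order and a single one may be accepted, on arrival and irrevocably. The best item can be caught with probability $1/e$, and this is asymptotically optimal~\cite{Dyn63,Fer89}. In the knapsack secretary problem~\cite{BIKK07}, items also have sizes, and any set that fits in a knapsack may be accepted. Whether the ratio $1/e$ survives this generalization was open until 2026, when Garbea, Patel, and Pountourakis~\cite{GPP26} and, independently, Balkanski, Chatzitheodorou, Fotakis, and Tolias~\cite{BCFT26} showed that it does not. The stronger of the two bounds is $0.36437$, from~\cite{GPP26}.

Both papers use instances with many identical small items and a few very valuable large items, each of which fills the knapsack. There may be no large item at all, so the algorithm must at some point start taking small items, and it then forfeits any large item still to come. Making this rigorous has required two substantial steps. One must show that numerical values are of no use to the algorithm, and one must then analyze the best algorithm that only compares values.

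\subsection{A direct route below $1/e$}

We prove the bound $0.36437$ without either step (Theorem~\ref{thm:main}). The argument has two ideas.

\paragraph{An input whose values predict nothing.}
Start with a row of $B$ small items. Repeatedly overwrite a random position with a large item far more valuable than all earlier ones, and halt before each round with probability $p$. Call a large item a \emph{record} if it beats everything to its left. Because the process is memoryless, the chance that the next item is a record depends only on its position, even given all the values seen so far. Measured on a clock $u$ that runs from $p$ to $1$, records arrive at rate $1/u$, as they do in the classical secretary problem. There is therefore no need to make the algorithm ordinal.

\paragraph{The price of the first small item.}
Suppose that the algorithm starts taking small items at clock time $u$ if it has seen nothing else. This happens with probability $p/u$. The algorithm then gives up the option of taking the next record, which would be the best item with probability about $u\ln(1/u)$. So its chance of catching the best large item drops from $1/e$ to at most about $1/e-p\ln(1/u)$. Now let $q=1-p$. A $\rho$-competitive algorithm needs that chance to be about $q\rho$ or more, since a large item exists with probability $q$. It also needs $u\le1-q\rho$ on average, to do well when all items are small. Up to an error of $O(1/B)$, this gives
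\begin{equation}\label{eq:limit}
 q\rho\le\frac1e+p\ln(1-q\rho).
\end{equation}
Since $\ln(1-1/e)<-1/e$, this fails at $\rho=1/e$ for small $p>0$. For $p=0.08$ it fails at $\rho=0.36437$.

\section{Related Work}

\paragraph{Impossibility results for knapsack secretary.}
Abels, Ladewig, Schewior, and Stinzend\"orfer~\cite{ALSS22} introduced the $1$-$B$ problem and proved an asymptotic bound of $1/(e+1)$ for ordinal algorithms. The proof in~\cite{GPP26} passes to ordinal algorithms through the infinite Ramsey theorem, following~\cite{CDFS19,EFGT22}. It then places a beta-binomial prior on the number of large items, derives a dynamic program, proves that the program converges to a differential equation, and solves the equation. The proof in~\cite{BCFT26} passes to almost-ordinal algorithms using the order-statistics-indistinguishable distributions of Gravin, Sun, and Tang~\cite{GST23}, and then checks a dual solution of a linear program by computer. It gives $1/e-0.0001$; a revised version reports $1/e-0.001$.

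\paragraph{Uninformative values and the classical problem.}
Distributions that make values useless are an old theme in the game of googol. Ferguson~\cite{Fer89}, building on Stewart~\cite{Ste78}, uses uniform samples from an interval of Pareto-distributed length, and Gnedin~\cite{Gne94} solves the game exactly. Our overwriting process is a discrete counterpart of the Pareto construction. Bruss and Samuels~\cite{BS90} identified the special role of a geometric number of candidates. Geometrically growing values that stop at a random level are a standard device in online lower bounds. Finally, the function $y$ in Lemma~\ref{lem:stop} is the continuous form of the dual solution that Buchbinder, Jain, and Singh~\cite{BJS14} give for the classical secretary problem.

\paragraph{Position of this work.}
The theorem, its constant, and the tension between small and large items are not ours. Moreover, the record probabilities in Lemma~\ref{lem:records} are those that the prior of~\cite{GPP26} yields for an ordinal observer, and equality in~\eqref{eq:limit} is their final equation with their parameter $\gamma$ equal to $p/q$. Our contributions are an input on which these probabilities hold exactly for an observer who sees the values, and a direct derivation of~\eqref{eq:limit} from them. We use no result of the papers above, and we do not revisit the algorithms of~\cite{GPP26,BCFT26}.

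\section{Preliminaries}

An instance of the \emph{$1$-$B$ knapsack secretary problem} is a multiset of items with nonnegative values. Each item is \emph{small} (size $1$) or \emph{large} (size $B$), and the knapsack has capacity $B$. A feasible set thus consists of one large item or of at most $B$ small items. The algorithm knows $B$ and the number of items. It sees the size and value of each item in uniformly random order, and it must accept or reject each item at once, keeping the accepted set feasible.

Write $\ALG$ for the total value accepted and $\OPT$ for the largest value of a feasible set. The algorithm is \emph{$\rho$-competitive} if $\E[\ALG]\ge\rho\cdot\OPT$ on every instance. We regard a randomized algorithm as a deterministic algorithm drawn at random, independently of the input. Our instances have exactly $B\ge2$ items.

\section{The impossibility result}

We first define the random input and compute its record probabilities. We then bound the chance that a deterministic algorithm catches the best large item, and finally average over the algorithm's coins. Throughout, $p\in(0,1)$ is a parameter, and
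\[
 q=1-p,\qquad h=\frac qB,\qquad u_t=p+th\quad(0\le t\le B).
\]
In particular, $u_0=p$ and $u_B=1$.

\subsection{Instance Construction}

Give each of the positions $1,\dots,B$ the label $0$. In rounds $j=1,2,\dots$, make an independent draw, which is ``halt'' with probability $p$ and is each particular position with probability $h$. If a position is drawn, overwrite its label with $j$. At the first ``halt'', stop, and let $X_1,\dots,X_B$ be the final labels. The item arriving at time $t$ is
\[
 \text{small with value }1\ \text{ if }X_t=0,
 \qquad
 \text{large with value }B^{X_t+1}\ \text{ if }X_t\ge1.
\]
The construction treats all positions alike. Hence, conditional on the multiset of items, the arrival order is uniformly random.

Let $N=\max_tX_t$ be the number of rounds before the halt, so that $\Pr[N\ge1]=q$. If $N\ge1$, exactly one item has label $N$, and we say that the algorithm \emph{wins} if it accepts this item. If $N=0$, it does not win.

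\subsection{The Record Process}

Call time $t$ a \emph{record} if $X_t>\max\{0,X_1,\dots,X_{t-1}\}$, and let $R_t$ be the indicator of this event. When $N\ge1$, the item with label $N$ arrives at the last record.

\begin{lemma}\label{lem:records}
For all $0\le t\le s\le B$,
\[
 \Pr[\text{no record among }t+1,\dots,s\mid X_1,\dots,X_t]=\frac{u_t}{u_s}.
\]
\end{lemma}

\begin{proof}
Fix a possible value $x$ of $(X_1,\dots,X_t)$, and let $j$ be its largest entry, with $j=0$ if $t=0$. Let $A$ be the event that the first $j$ draws contain no halt and leave the labels $x$ in positions $1,\dots,t$. Let $D_s$ be the event that, among draws $j+1,j+2,\dots$, a halt comes before any of the positions $1,\dots,s$. Then $D_s$ is independent of $A$, and $\Pr[D_s]=p/(p+sh)=p/u_s$.

A position that is overwritten after round $j$ ends with a label above $j$, and no other position does. Therefore the event $(X_1,\dots,X_t)=x$ equals $A\cap D_t$. The event that, in addition, there is no record among $t+1,\dots,s$ equals $A\cap D_s$. The conditional probability is thus $\Pr[D_s]/\Pr[D_t]=u_t/u_s$.
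\end{proof}

We will use three special cases:
\begin{align}
 \Pr[R_t=1\mid X_1,\dots,X_{t-1}]&=1-u_{t-1}/u_t=h/u_t,\label{eq:next}\\
 \Pr[\text{no record after }t\mid X_1,\dots,X_t]&=u_t,\label{eq:last}\\
 \Pr[X_1=\dots=X_t=0]&=p/u_t.\label{eq:none}
\end{align}

\subsection{The Cost of Accepting a Small Item}

For a deterministic algorithm, let $\sigma$ be the time of its first acceptance when all $B$ items are small. Set $\sigma=B$ if it accepts nothing on that input.

\begin{lemma}\label{lem:stop}
Every deterministic algorithm satisfies $\displaystyle\Pr[\text{win}]\le\frac1e+h+p\ln u_\sigma$.
\end{lemma}

\begin{proof}
Let $\tau$ be the time of the first acceptance on the random input, with $\tau=B$ if there is none. A large item fills the knapsack, so the algorithm can win only if $\tau$ is the last record. The event $\tau=t$ is determined by $X_1,\dots,X_t$, so~\eqref{eq:last} gives
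\[
 \Pr[\text{win}]\le\E[R_\tau u_\tau].
\]
For $u\in(0,1]$, put $\psi(u)=u\ln(1/u)\in[0,1/e]$ and $y(u)=\max\{0,1+\ln u\}\in[0,1]$. Then
\begin{equation}\label{eq:calc}
 u\le\psi(u)+u\,y(u)
 \qquad\text{and}\qquad
 \int_0^u y(v)\,dv\le\frac1e-\psi(u).
\end{equation}
Indeed, both are equalities for $u\ge1/e$, and for $u<1/e$ they say that $u\le\psi(u)\le1/e$.

The event $\tau\ge t$ is determined by $X_1,\dots,X_{t-1}$, so~\eqref{eq:next} gives
\[
 \E[R_\tau u_\tau y(u_\tau)]
 \le\sum_{t=1}^B u_t\,y(u_t)\Pr[\tau\ge t,\ R_t=1]
 =\E\Bigl[\sum_{t=1}^{\tau}h\,y(u_t)\Bigr].
\]
In the last sum, the term $t=\tau$ is at most $h$. Every other term is at most $\int_{u_t}^{u_{t+1}}y(v)\,dv$, because $y$ is nondecreasing. By the second part of~\eqref{eq:calc}, the sum is at most $h+1/e-\psi(u_\tau)$. The first part of~\eqref{eq:calc} now yields
\[
 \Pr[\text{win}]
 \le\E[R_\tau\psi(u_\tau)]+\E[R_\tau u_\tau y(u_\tau)]
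 \le\frac1e+h-\E[(1-R_\tau)\psi(u_\tau)].
\]
Finally, by~\eqref{eq:none}, the first $\sigma$ items are all small with probability $p/u_\sigma$. In that case $\tau=\sigma$ and $R_\tau=0$. Hence the last expectation is at least $(p/u_\sigma)\,\psi(u_\sigma)=-p\ln u_\sigma$.
\end{proof}

\subsection{The Upper Bound}

\begin{theorem}\label{thm:main}
For every $B\ge10^6$, no randomized algorithm for the $1$-$B$ knapsack secretary problem is $0.36437$-competitive. In particular, the optimal competitive ratio for the knapsack secretary problem is at most
\[
 0.36437<\frac1e-0.0035.
\]
\end{theorem}

\begin{proof}
Consider a $\rho$-competitive algorithm. The time $\sigma$ is now a random variable that depends only on the algorithm's coins.

If all items are small, then $\OPT=B$ and $\ALG\le B-\sigma+1$. Thus $\rho B\le B-\E[\sigma]+1$. Multiplying by $h$ and rearranging,
\begin{equation}\label{eq:small}
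 \E[u_\sigma]\le1-q\rho+h.
\end{equation}

If $N\ge1$, then $\OPT=B^{N+1}$, and a feasible set that misses the best item has value at most $B^N=\OPT/B$. The order is uniform given the multiset of items, so competitiveness gives
\[
 \rho\le\E[\ALG/\OPT\mid N\ge1]\le\Pr[\text{win}\mid N\ge1]+1/B.
\]
Multiplying by $\Pr[N\ge1]=q$,
\begin{equation}\label{eq:large}
 q\rho\le\Pr[\text{win}]+h.
\end{equation}

Average Lemma~\ref{lem:stop} over the coins, and use $\E[\ln u_\sigma]\le\ln\E[u_\sigma]$ (Jensen's inequality). Together with~\eqref{eq:small} and~\eqref{eq:large}, this gives
\begin{equation}\label{eq:final}
 q\rho\le\frac1e+2h+p\ln(1-q\rho+h).
\end{equation}

Now take $p=0.08$ and suppose that $\rho=0.36437$. The left side of~\eqref{eq:final} is $0.3352204$. Since $h<10^{-6}$, we have $1-q\rho+h<0.6647806=\frac23(1-0.0028291)$. From $\ln\frac32>0.405465$ and $\ln(1-z)\le-z$, the logarithm in~\eqref{eq:final} is less than $-0.408294$. The right side is therefore less than
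\[
 0.367880+0.000002-0.032663=0.335219,
\]
a contradiction.
\end{proof}

\begin{remark}[More items]
The theorem holds for any fixed number $n\ge B$ of items. Indeed, an algorithm for $n$ items can be run on $B$ items by inserting $n-B$ items of value zero at random positions. So the bound also rules out guarantees that hold only as $n\to\infty$.
\end{remark}

\begin{remark}[Small instances suffice]
The theorem holds even if the guarantee is required only on the instances of our construction with $N\le200$. These have at most $200$ large items, with values at most $B^{201}$. To see this, condition on $1\le N\le200$ instead of $N\ge1$ when deriving~\eqref{eq:large}. This adds at most $q^{201}<e^{-16}<10^{-6}$ to the right side of~\eqref{eq:final}, and the contradiction remains.
\end{remark}

\section{Conclusion and Future Directions}

One explicit distribution, with polynomially bounded values, suffices for the bound $0.36437$. We have not improved the constant. Garbea, Patel, and Pountourakis report numerical evidence that other priors on the number of large items do slightly better. Lemma~\ref{lem:records} relies on a constant halting probability, so exploiting such priors would need a further idea. It would also be interesting to know whether overwriting can replace the reduction to ordinal algorithms in other secretary lower bounds, such as the one for matching in~\cite{EFGT22}.

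\end{document}
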